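\documentclass[10pt]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\grp}{\operatorname{gr}^{[p]}_\bullet}
\newcommand{\ur}{\mathfrak{u}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\caU}{\mathcal{U}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{teoInt}{Theorem}
\renewcommand{\theteoInt}{\Alph{teoInt}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the generalised Lichtman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Leoni, Mart\'inez P\'erez and Weigel says that the restricted Zassenhaus Lie algebra and the rational Magnus Lie algebra respect amalgamated products and almost $p$-trivial HNN-extensions along strictly $p$-embedded subgroups. We give a short proof which quotes only the theorems of Quillen and of Poincar\'e--Birkhoff--Witt. The regular representation of the expected Lie algebra is lifted to unipotent representations of the vertex groups, and these are glued by one conjugation. No normal forms, residual properties or results on split extensions are needed, and the proof covers a larger class of HNN-extensions.
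\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The graded Lie algebras attached to central series turn questions about commutators into linear algebra. They are hard to compute, however, because a presentation of a group does not in general yield a presentation of its Lie algebra. It is therefore useful to know which constructions they respect.

Throughout, $\F$ is a prime field of characteristic $p\geq0$. For a group $G$, write $\omega_G$ for the augmentation ideal of $\F G$ and $D_n(G)=G\cap(1+\omega_G^n)$ for the dimension subgroups. Commutators make
\[
\grp(G)=\bigoplus_{n\geq1}\big(D_n(G)/D_{n+1}(G)\big)\otimes_\Z\F
\]
a graded Lie algebra. For $p>0$ it is the \emph{restricted Zassenhaus Lie algebra} of $G$. For $p=0$ it is the \emph{rational Magnus Lie algebra}, which can equally be formed from the descending central series. A subgroup $H\leq G$ is called \emph{strictly $p$-embedded} when $\grp(H)\to\grp(G)$ is injective.

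Lichtman \cite{Lichtman} determined $\grp$ of a free product. The behaviour of central series in almost direct products was described by Falk and Randell \cite{FR} (cf. \cite{BG}, \cite{DS} for the modular and rational versions). Leoni \cite[Chapter 4]{Leoni} extended Lichtman's result to amalgams of pro-$p$ groups, and Hamza \cite{Hamza} applied his argument to graph products. For arbitrary groups, amalgams and HNN-extensions are the subject of the main theorem of Leoni, Mart\'inez P\'erez and Weigel \cite[Theorem A]{LMW}. We prove it in the following form.

\begin{teoInt}\label{thm:A}
Let $p$ be zero or a prime.
\begin{itemize}
\item[\textup{(i)}] If $G=G_1\ast_HG_2$ and $H$ is strictly $p$-embedded in $G_1$ and in $G_2$, then the natural map
\[
\grp(G_1)\ast_{\grp(H)}\grp(G_2)\longrightarrow\grp(G)
\]
is an isomorphism.
\item[\textup{(ii)}] Let $\iota\colon H\to G_1$ be the inclusion of a strictly $p$-embedded subgroup, let $\varphi\colon H\to G_1$ be a monomorphism with $\grp(\varphi)=\grp(\iota)$, and let $G=\langle\, G_1,t\mid tht^{-1}=\varphi(h),\ h\in H\,\rangle$. Then the natural map
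\[
\grp(G_1)\ast_{\grp(H),d}\longrightarrow\grp(G)
\]
is an isomorphism, where $d$ is the derivation induced by $h\mapsto\varphi(h)h^{-1}$.
\end{itemize}
\end{teoInt}

The Lie algebras on the left and the natural maps are recalled in Section~\ref{sec:lie}. In \cite{LMW}, part (ii) is stated for an \emph{almost $p$-trivial} automorphism of $H$, that is, one which induces the identity on $\grp(H)$. This is the case $\varphi(H)=H$ above. We also recover the first assertion of \cite[Theorem B]{LMW}.

\begin{teoInt}\label{thm:B}
In both cases of Theorem~\ref{thm:A}, each vertex group $G_i$ is strictly $p$-embedded in $G$.
\end{teoInt}

The argument in \cite{LMW} analyses $\F G$ itself. It establishes a normal form for amalgams of associative algebras, builds a valuation from it, and compares this valuation with the augmentation filtration. It requires separated filtrations, and hence a reduction step and a theorem on the residual nilpotence of augmentation ideals. Part (ii) uses in addition the theorems of Falk--Randell and Bellingeri--Gervais and a comparison of the Zassenhaus and Stallings series.

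We keep one step from \cite{LMW}, namely the use of the theorems of Quillen and Poincar\'e--Birkhoff--Witt to obtain graded free modules. Everything else is replaced by a single observation (Proposition~\ref{prop:lift}): after truncation, a graded free module comes from a unipotent representation of the group, and this representation is unique up to conjugation. We apply it to the enveloping algebra of the expected answer. Existence gives representations of the vertex groups, uniqueness glues them along $H$, and the resulting representation of $G$ shows that $\grp(G)$ has no further relations.

The ideas behind this are classical. Detecting commutators by unipotent actions goes back to Magnus \cite{Magnus}, and lifting homogeneous bases is a standard device for filtered modules (cf. \cite[Chapter I]{Lazard}). Gluing two actions which are free over a common subgroup is the principle of B.\,H.~Neumann's permutational product \cite{Neumann}. Related amalgamation theorems, proved by other methods, are those of Higman for finite $p$-groups \cite{Higman} and of d'Elb\'ee, M\"uller, Ramsey and Siniora for filtered nilpotent Lie algebras \cite{DMRS}.

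The proof occupies Sections~\ref{sec:lie}--\ref{sec:proof}. Section~\ref{sec:example} contains an example which explains the role of truncation. It shows that the filtered bases used in \cite{LMW} need not exist, and that the second assertion of \cite[Theorem B]{LMW} requires a further hypothesis.

\section{Amalgamated products and HNN-extensions of Lie algebras}\label{sec:lie}

For $p>0$, Lie algebras, their subalgebras, morphisms, presentations and representations are understood to be restricted, and so is the enveloping algebra $\ur(L)$. Modules are left modules. A graded module is \emph{graded free} if it has a homogeneous basis. For a group $K$ put $\gr_\bullet\F K=\bigoplus_{n\geq0}\omega_K^n/\omega_K^{n+1}$. When an element $a$ is given as a member of $\omega_K^r$, we write $\bar a=a+\omega_K^{r+1}$.

We quote two results.

\begin{theorem}[Quillen \cite{Quillen}]\label{thm:Q}
For every group $K$ there is a natural isomorphism of graded algebras $\ur(\grp(K))\to\gr_\bullet\F K$ which sends the class of $g\in D_n(K)$ to $g-1+\omega_K^{n+1}$.
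\end{theorem}

\begin{theorem}[Poincar\'e--Birkhoff--Witt, cf. {\cite[Chapter V]{Jacobson}}]\label{thm:PBW}
The ordered monomials in a totally ordered basis of a Lie algebra $L$, with exponents less than $p$ if $p>0$, form a basis of $\ur(L)$.
\end{theorem}

In particular $L\subseteq\ur(L)$. If $L'$ is a graded subalgebra of a graded Lie algebra $L$, choose a homogeneous basis of $L$ in which a basis of $L'$ comes first. One sees that $\ur(L')$ is a subalgebra of $\ur(L)$, that $\ur(L)$ is graded free over it, and that $\ur(L')=\ur(L)$ only if $L'=L$.

Now assume the hypotheses of Theorem~\ref{thm:A}. The index $i$ takes the values $1,2$ in case (i) and the value $1$ in case (ii). Using Theorem~\ref{thm:Q} as an identification, put
\[
L_0=\grp(H),\qquad L_i=\grp(G_i),\qquad C=\ur(L_0)=\gr_\bullet\F H,\qquad A_i=\ur(L_i)=\gr_\bullet\F G_i.
\]
By hypothesis $L_0\subseteq L_i$, and hence $C\subseteq A_i$.

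In case (i), let $L=L_1\ast_{L_0}L_2$ be the push-out, and let $\theta\colon L\to\grp(G)$ be induced by the maps $G_i\to G$.

In case (ii), $\varphi$ and $\iota$ induce the same map $C\to A_1$. Thus $\varphi(a)-a\in\omega_{G_1}^{r+1}$ for all $r\geq0$ and $a\in\omega_H^r$, and
\[
d(\bar a)=\varphi(a)-a+\omega_{G_1}^{r+2}
\]
defines a linear map $d\colon C\to A_1$ of degree $1$. It is a derivation, because
\[
\varphi(ab)-ab=(\varphi(a)-a)\varphi(b)+a(\varphi(b)-b).
\]
As $\varphi(h)h^{-1}-1=(\varphi(h)-h)h^{-1}$, it sends the class of $h\in D_n(H)$ to the class of $\varphi(h)h^{-1}\in D_{n+1}(G_1)$. So $d(L_0)\subseteq L_1$, and we can form the HNN-extension
\[
L=L_1\ast_{L_0,d}=\langle\, L_1,\tau\mid[\tau,z]=d(z),\ z\in L_0\,\rangle,\qquad\deg\tau=1.
\]
Since $tht^{-1}h^{-1}=\varphi(h)h^{-1}$ in $G$, the map $L_1\to\grp(G)$ extends to a morphism $\theta\colon L\to\grp(G)$ which sends $\tau$ to the class of $t$.

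In both cases $L$ and $\theta$ are graded, and $\theta$ is the natural map of Theorem~\ref{thm:A}. We put $A=\ur(L)$.

Embedding theorems for these constructions are well known (cf. \cite{Shirshov}, \cite{LS}, \cite{Wasserman}). We include a direct proof of what we need. In case (i) it is a linear form of Neumann's construction.

\begin{lemma}\label{lem:embed}
The maps $L_i\to L$ are injective. Consequently $C$ and the $A_i$ are graded subalgebras of $A$, and $A$ is graded free over each of them.
\end{lemma}

\begin{proof}
It is enough to find a representation of $L$ which is faithful on each $L_i$; the second assertion then follows from Theorem~\ref{thm:PBW}. Let $Y_i\neq0$ be the $\F$-span of a $C$-basis of $A_i$, so that $A_i\cong C\otimes_\F Y_i$ as $C$-modules.

In case (i), the isomorphisms
\[
A_1\otimes_\F Y_2\cong C\otimes_\F Y_1\otimes_\F Y_2\cong A_2\otimes_\F Y_1
\]
give faithful actions of $A_1$ and $A_2$ on the middle space. They agree on $C$, so they define an action of $L$.

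In case (ii), let $L_1$ act on $A_1$ by left multiplication, and let $\tau$ act by the linear map $\delta(cy)=d(c)y$, where $c\in C$ and $y\in Y_1$. For $z\in L_0$ one has $\delta(zcy)-z\,\delta(cy)=d(z)cy$, so this is an action of $L$.
\end{proof}

\section{Filtered modules and unipotent representations}\label{sec:lift}

Fix an integer $N\geq0$, and let $V$ be the quotient of the graded $A$-module $A$ by its components of degree greater than $N$. Let $F^nV$ be the sum of the components of $V$ of degree at least $n$, and put
\[
F^rE=\{\,f\in\End_\F(V)\mid f(F^nV)\subseteq F^{n+r}V\text{ for all }n\geq0\,\}.
\]
Then $E=F^0E$ is a filtered algebra with $F^{N+1}E=0$. Hence $\caU=1+F^1E$ is a group. Conjugation by an element of $\caU$ induces the identity on $\gr_\bullet E=\bigoplus_{r\geq0}F^rE/F^{r+1}E$.

Left multiplication by an element of $A$ of degree $r$ lies in $F^rE$. Taking its class gives a homomorphism of graded algebras
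\[
\lambda\colon A\longrightarrow\gr_\bullet E.
\]
Evaluation at $1\in V$ shows that \emph{$\lambda$ is injective in degrees at most $N$}.

A group homomorphism $\rho\colon K\to\caU$ extends linearly to $\F K$ and maps $\omega_K^r$ into $F^rE$. It therefore induces a homomorphism of graded algebras $\gr_\bullet\rho\colon\gr_\bullet\F K\to\gr_\bullet E$.

\begin{definition}
Let $K$ be $H$ or one of the $G_i$, and let $B=\gr_\bullet\F K\subseteq A$. A \emph{lift} for $K$ is a homomorphism $\rho\colon K\to\caU$ with $\gr_\bullet\rho=\lambda|_B$. Explicitly, this means that
\begin{equation}\label{eq:lift}
\rho(a)v\equiv\bar av\pmod{F^{r+n+1}V}\qquad\text{for all }a\in\omega_K^r,\ v\in F^nV.
\end{equation}
\end{definition}

By Lemma~\ref{lem:embed} we can choose a homogeneous $B$-basis of $A$. Let $X$ be the set of its elements of degree at most $N$, regarded as elements of $V$, and write $|x|$ for the degree of $x$.

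\begin{proposition}\label{prop:lift}
Let $K$ and $X$ be as above.
\begin{itemize}
\item[\textup{(a)}] There is a lift for $K$.
\item[\textup{(b)}] If $\rho$ is a lift, then $F^nV$ is spanned by the vectors $\rho(a)x$ with $x\in X$, $a\in\omega_K^r$ and $r+|x|\geq n$.
\item[\textup{(c)}] If $\rho$ and $\rho'$ are lifts, there is $T\in\caU$ with $T\rho(g)T^{-1}=\rho'(g)$ for all $g\in K$. Given any vectors $w_x\in F^{|x|+1}V$, one can choose $T$ so that $Tx=x+w_x$ for all $x\in X$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider the filtered $\F K$-module
\[
P=\bigoplus_{x\in X}\big(\F K/\omega_K^{N+1-|x|}\big)e_x,\qquad F^nP=\sum_{r+|x|\geq n}\omega_K^re_x.
\]
Its associated graded module is the free $B$-module on generators $e_x$ of degree $|x|$, with the components of degree greater than $N$ factored out. Hence $e_x\mapsto x$ defines an isomorphism of graded $B$-modules $\sigma\colon\gr_\bullet P\to V$.

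Choosing a complement of $F^{n+1}P$ in $F^nP$ for each $n\leq N$, we obtain a linear bijection $s\colon P\to V$ which maps $F^nP$ onto $F^nV$ and induces $\sigma$. Transport the action of $K$ from $P$ to $V$ by $s$. As $\sigma$ is $B$-linear, this action satisfies \eqref{eq:lift}. This proves (a).

For (b) and (c), define linear maps $\pi,\pi'\colon P\to V$ by
\[
\pi(ae_x)=\rho(a)x,\qquad\pi'(ae_x)=\rho'(a)(x+w_x)\qquad(a\in\F K).
\]
They are well defined because $F^{N+1}V=0$, and they are $K$-equivariant for $\rho$ and $\rho'$ respectively. By \eqref{eq:lift}, both respect the filtrations and induce $\sigma$. Descending induction on $n$, starting from $F^{N+1}P=0=F^{N+1}V$, shows that both map $F^nP$ bijectively onto $F^nV$. For $\pi$ this gives (b). Moreover $T=\pi'\pi^{-1}$ induces the identity on each $F^nV/F^{n+1}V$, so $T\in\caU$, and $T$ has the properties required in (c).
\end{proof}

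\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By the remarks after Theorem~\ref{thm:PBW}, it suffices to show that
\[
\Theta=\ur(\theta)\colon A\longrightarrow\gr_\bullet\F G
\]
is bijective. The algebra $\gr_\bullet\F G$ is generated by the elements $g-1+\omega_G^2$, where $g$ runs through any generating set of $G$. Taking $G_1\cup G_2$, respectively $G_1\cup\{t\}$, we see that $\Theta$ is surjective.

For each $N$ we shall construct a homomorphism $\rho\colon G\to\caU$ such that
\begin{equation}\label{eq:goal}
\gr_\bullet\rho\circ\Theta=\lambda.
\end{equation}
Since $\lambda$ is injective in degrees at most $N$, and $N$ is arbitrary, this will show that $\Theta$ is injective. Both sides of \eqref{eq:goal} are algebra homomorphisms, and they agree on $A_i$ precisely when $\rho|_{G_i}$ is a lift.

\smallskip
(i) By Proposition~\ref{prop:lift}(a) there are lifts $\rho_1$ for $G_1$ and $\rho_2$ for $G_2$. Their restrictions to $H$ are lifts for $H$. By Proposition~\ref{prop:lift}(c) there is $T\in\caU$ such that $T\rho_2T^{-1}$ and $\rho_1$ agree on $H$, and together they define $\rho\colon G\to\caU$. Conjugation by $T$ is trivial on $\gr_\bullet E$, so $T\rho_2T^{-1}$ is again a lift. Thus \eqref{eq:goal} holds on $A_1$ and $A_2$, which generate $A$.

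\smallskip
(ii) Choose a lift $\rho$ for $G_1$. Since $\iota$ and $\varphi$ induce the same map $C\to A_1$, both $\rho\circ\iota$ and $\rho\circ\varphi$ are lifts for $H$. Proposition~\ref{prop:lift}(c), applied with $K=H$ and $w_x=\tau x$, gives $T\in\caU$ with
\[
T\rho(h)T^{-1}=\rho(\varphi(h))\quad(h\in H),\qquad Tx=x+\tau x\quad(x\in X).
\]
So $\rho$ extends to $G$ by $\rho(t)=T$. As $A$ is generated by $A_1$ and $\tau$, it remains to check \eqref{eq:goal} on $\tau$, that is, to show that
\[
(T-1)v\equiv\tau v\pmod{F^{n+2}V}\qquad\text{for all }v\in F^nV.
\]
By Proposition~\ref{prop:lift}(b) we may take $v=\rho(a)x$ with $x\in X$, $a\in\omega_H^r$ and $r+|x|\geq n$. Note that $\tau c-c\tau=d(c)$ for all $c\in C$, because both sides are derivations $C\to A$ and they agree on $L_0$. Using \eqref{eq:lift} for $G_1$, we find modulo $F^{n+2}V$ that
\[
(T-1)\rho(a)x=\rho\big(\varphi(a)-a\big)x+\rho(\varphi(a))(\tau x)\equiv d(\bar a)x+\bar a\tau x=\tau\bar ax\equiv\tau\,\rho(a)x,
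\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The map $\grp(G_i)\to\grp(G)$ is the injection $L_i\to L$ of Lemma~\ref{lem:embed} followed by the isomorphism $\theta$.
\end{proof}

\section{An example: the Klein bottle group}\label{sec:example}

In Proposition~\ref{prop:lift}, the map $\pi$ is surjective because the filtrations are finite. It would not be enough for them to be separated.

Let $p\neq2$, let $G_1=\langle a\rangle$ and $G_2=\langle b\rangle$ be infinite cyclic, and let $G=\langle\, a,b\mid a^2=b^2\,\rangle$ be their amalgam along $H=\langle a^2\rangle=\langle b^2\rangle$. The algebras $C$ and $A_1$ are polynomial rings in the classes of $a^2-1$ and $a-1$, and $a^2-1\equiv2(a-1)$ modulo $\omega_{G_1}^2$. Hence $C\to A_1$ is an isomorphism, and likewise $C\to A_2$. In particular $H$ is strictly $p$-embedded in both factors.

Here $A_1$ has rank one over $C$, whereas $\F G_1$ has rank two over $\F H$. So there is no $\F H$-basis of $\F G_1$ whose leading terms form a $C$-basis of $A_1$. Such a basis is provided by \cite[Proposition 4.6]{LMW} and used in the proof of Theorem~\ref{thm:A} given there. That proposition therefore fails in the stated generality. The proof above does not depend on it.

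The same group shows that $\bigcap_nD_n(G)$ can be non-trivial although $\bigcap_nD_n(G_i)=1$ for $i=1,2$, in contrast with the second assertion of \cite[Theorem B]{LMW}. Indeed, the element $u=a-b$ of $\F G$ satisfies $au+ub=0$, whence
\[
2u=(1-a)u+u(1-b).
\]
By induction $u\in\omega_G^n$ for every $n$, and so $1\neq ab^{-1}\in\bigcap_nD_n(G)$. This does not affect the result on residually torsion free nilpotent groups amalgamated along retracts, which has an independent proof in \cite[Section 6]{LMW}.

\end{document}
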